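# Mesh-independent convergence of Stein variational gradient descent on infinite-dimensional space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the infinite-dimensional Stein variational gradient descent (iSVGD) of Jia, Li, and Meng approximates the posterior with a number of particles that does not depend on the discretization. In continuous time, with or without preconditioning, the particle system and the mean-field equation are well posed, a Wasserstein stability estimate holds, and the posterior attracts every initial law of finite relative entropy. For the discrete algorithm with a preconditioner that is trace class relative to the prior covariance, $m$ particles and $O(m)$ steps of constant size achieve a kernel Stein discrepancy $O(m^{-1/2})$, uniformly in the mesh. This rate is optimal over trace class priors. For the prior and Hessian preconditioners we obtain a mesh-independent logarithmic rate. The results apply to a Darcy flow problem whose potential has an unbounded Hessian.

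## 1. Introduction

In Bayesian inverse problems for partial differential equations the unknown is a function, so a sampler should retain its accuracy when the mesh is refined [14]. Stein variational gradient descent (SVGD) [11] approximates the posterior by deterministic interacting particles. Jia, Li, and Meng [8] formulated it on Hilbert spaces, introduced preconditioning operators, and proved that the posterior is a stationary solution of the formal mean-field equation. Subsection 3.4 of their paper leaves three questions open. Are the particle system and the mean-field equation well posed, although the prior precision is unbounded? Does the stability theorem of Lu, Lu, and Nolen [12, Theorem 2.7] have an analogue? Can the number of particles be independent of the discretization dimension?

Much is known in finite dimensions. The mean-field theory rests on the dissipation of relative entropy [9, 10, 12], and potentials with unbounded Hessian were treated at that level in [15]. Shi and Mackey [13] obtained the rate $(\log\log m)^{-1/2}$ in kernel Stein discrepancy (KSD) for $m$ particles. Banerjee, Balasubramanian, and Ghosal [3] improved it to $m^{-1/2}$ by following the entropy of the joint law of the particles. Their constants grow with the dimension. Their discrete-time theorem needs a bounded Hessian, a step size decreasing as a power of $m$, and at least of order $m^2$ iterations. Later work treats regularized SVGD [6], propagation of chaos uniformly in the averaging time [2], local mean-field rates [4], and last iterates for specially adapted kernels [16].

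On Hilbert spaces, Wynne, Kasprzak, and Duncan [17] constructed a KSD that separates measures. Hong, Liu, and Yang [7] proved propagation of chaos for a class of mean-field stochastic PDEs, with a finite-dimensional stochastic SVGD among their examples. We know of no convergence theorem for iSVGD itself.

This work makes three contributions.

1. For potentials with bounded Hessian we answer all three questions affirmatively, including the case without preconditioning. The invariance theorem of [8] is strengthened to global convergence (Theorem 3.4, Proposition 3.5, and Corollary 3.6).

2. For the discrete algorithm we prove a high-probability KSD bound that is uniform in the dimension (Theorem 3.9). For trace class preconditioning it gives the rate $m^{-1/2}$ after $O(m)$ steps of constant size, and it permits an unbounded Hessian. The last two features improve on [3] even in a fixed dimension.

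3. We show that no $m$-point approximation with bounded second moment achieves $o(m^{-1/2})$ for all trace class priors. We also show that mesh independence can fail once the norm in the kernel is infinite on prior samples (Propositions 3.11 and 3.12).

For the prior and Hessian preconditioners on meshes with dimension much larger than $m$, our rate is only logarithmic. A polynomial rate in that regime remains open.

Section 2 recalls the method. Section 3 contains the convergence theory and its sharpness. Section 4 treats Darcy flow, and Section 5 lists the remaining questions.

## 2. A short review of iSVGD

Let $X$ be a separable real Hilbert space. The prior is $\gamma=\mathcal N(0,C)$, where $Ce_k=\lambda_ke_k$ for an orthonormal basis $(e_k)$, $\lambda_1\ge\lambda_2\ge\dots>0$, and $\sum_k\lambda_k<\infty$. Write $u_k=\langle u,e_k\rangle$, and let $\partial_k$ be the derivative along $e_k$. For $1\le N\le\infty$, let $P_N$ project onto $X_N=\operatorname{span}\{e_k:k\le N\}$, with $X_\infty=X$, and let $Q_N=I-P_N$. Set
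$$\gamma_N=(P_N)_\#\gamma,\qquad \pi_N=Z_N^{-1}e^{-\Phi}\gamma_N,\qquad \pi=\pi_\infty .$$
The following assumption on the potential is in force throughout.

**Assumption 2.1.** $\Phi\in C^2(X)$, $\Phi\ge0$, and
$$\|D\Phi(u)\|+\|D^2\Phi(u)\|\le L\,\mathcal E(u),\qquad \mathcal E(u):=1+\|u\|^2+\Phi(u).$$

Constants denoted by $c$ may depend on $C$, $\Phi$, the initial law $\rho$ introduced below, and the constants in the assumptions. They never depend on the dimension, the number of particles, the time, or the step size.

Since $\|D\mathcal E\|\le(L+1)\mathcal E$, we have
$$\mathcal E(u+h)\le e^{(L+1)\|h\|}\mathcal E(u).\tag{2.1}$$
Hence every moment of $\mathcal E$ under $\gamma_N$ is bounded uniformly in $N$, and $c^{-1}\le Z_N\le1$ by Jensen's inequality.

Fix weights $1\le\omega_k\to\infty$ with $\sum\omega_k\lambda_k<\infty$, and put
$$\|u\|_*^2=\sum_k\omega_ku_k^2,\qquad \mathcal E_*(u)=1+\|u\|_*^2+\Phi(u).$$
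Balls of $\|\cdot\|_*$ are compact in $X$. Fix also $\alpha_0\in(0,1]$ with $\int e^{\alpha_0\|u\|_*^2}d\gamma\le2$.

Let $K(u,u')=e^{-\|u-u'\|^2/2}$, let $\mathcal H_K$ be its reproducing kernel Hilbert space, and let $\kappa(u)=K(u,\cdot)$. Differentiating $K$ gives $\|\kappa(u)\|=1$, $\|D^2\kappa(u)\|\le\sqrt3$, and
$$\langle D\kappa(u)h,D\kappa(u')h'\rangle=K(u,u')\big(\langle h,h'\rangle-\langle u-u',h\rangle\langle u-u',h'\rangle\big).\tag{2.2}$$
For a vector field $\phi=\sum\phi_ke_k$, put $\|\phi\|_{\mathcal F}^2=\sum\|\phi_k\|_{\mathcal H_K}^2$. By (2.2),
$$\|\phi(u)\|\le\|\phi\|_{\mathcal F},\qquad \|D\phi(u)\|_{\rm HS}\le\|\phi\|_{\mathcal F}.\tag{2.3}$$
For a probability measure $\mu$ with $\int\mathcal E\,d\mu<\infty$, define elements of $\mathcal H_K$ by
$$\sigma_k(u)=\partial_k\kappa(u)-\big(u_k/\lambda_k+\partial_k\Phi(u)\big)\kappa(u),\qquad w_k(\mu)=\int\sigma_k\,d\mu .$$

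The operator-valued kernel is $K(u,u')B$, where the preconditioner $B$ is bounded, self-adjoint, and positive. With $B_N=P_NBP_N$, the iSVGD velocity is
$$v^N_\mu(u)=\int b^N(u,u')\,\mu(du'),\qquad b^N(u,u')=K(u,u')B_N\big(u-u'-D\Phi(u')-C^{-1}u'\big).$$
Equivalently, $v_\mu^N=B_N\sum_{k\le N}w_k(\mu)e_k$. For $N<\infty$, let $V(u)=\Phi(u)+\frac12\langle u,C^{-1}u\rangle$ on $X_N$. The Stein operator is
$$\mathcal S\phi=\operatorname{div}\phi-\langle DV,\phi\rangle=\sum_{k\le N}\langle\phi_k,\sigma_k\rangle.$$
Thus, for $\mu$ on $X_N$,
$$\int\mathcal Sv^N_\mu\,d\mu=S_N(\mu)^2,\qquad S_N(\mu):=\Big\|B_N^{1/2}\sum_{k\le N}w_k(\mu)e_k\Big\|_{\mathcal F}.\tag{2.4}$$

To compare different preconditioners we use the KSD of [17]:
$$\Delta_N(\mu)=\Big(\sum_{k\le N}\lambda_k^2\|w_k(\mu)\|^2\Big)^{1/2}=\Big\|\int\xi_N\,d\mu\Big\|_{\mathcal F},$$
where
$$\xi_N(u)=\sum_{k\le N}\lambda_k\partial_k\kappa(u)e_k-\kappa(u)P_N\big(u+CD\Phi(u)\big).$$
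It satisfies $\|\xi_N(u)\|_{\mathcal F}+\|D\xi_N(u)\|\le c\,\mathcal E(u)$.

In the notation of [8], $X$ is the space $\mathcal H^{1-s}$ in the Hilbert scale of the covariance $\mathcal C_0$, with the bandwidth absorbed into the norm. Then $C$ is a multiple of $\mathcal C_0^s$. We take gradients in $X$ and interpret the divergence as a trace. Up to a time scale, the kernels of [8] without preconditioning, with the prior, and with a fixed Hessian correspond to $B=I$, $B=C$, and $B=(C^{-1}+H)^{-1}$.

## 3. Convergence on separable Hilbert spaces

### 3.1. Stein discrepancy and Wasserstein distance

Write $W_p$ for the Wasserstein distances on $X$. The next lemma follows the Fourier approach to separation in [17]. We give a direct proof because the limiting measure is not known to integrate $D\Phi$.

**Lemma 3.1.** *Let $\mu_j$ be probability measures with $\int\mathcal E\,d\mu_j<\infty$ and $\sup_j\int\|u\|_*^2d\mu_j<\infty$. If $\|w_k(\mu_j)\|\to0$ for every $k$, then $W_1(\mu_j,\pi)\to0$.*

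*Proof.* The sequence is relatively compact for $W_1$. Let $\mu$ be a limit point, and put $g_k(u)=u_k+u_k/\lambda_k+\partial_k\Phi(u)$. For each $z\in X$, the function
$$u\mapsto\sigma_k(u)(z)=K(u,z)(z_k-g_k(u))$$
is continuous, and it is bounded by (2.1). Its $\mu$-integral therefore vanishes. With $\mu'=e^{-\|u\|^2/2}\mu$, this reads $\int(z_k-g_k)e^{\langle z,u\rangle}d\mu'=0$. Replacing $z$ by $tz$ gives an entire function of $t$, so
$$\int(iz_k-g_k)e^{i\langle z,u\rangle}d\mu'=0\qquad(z\in X,\ k\ge1).$$

Fix $d$, write $u=x+y$ with $x\in X_d$ and $y\perp X_d$, and disintegrate $\mu'$ over $y$. Apply uniqueness of the Fourier transform in $y$, first for a countable dense set of frequencies in $X_d$. For almost every $y$, the conditional measure then satisfies $\partial_k\mu'_y=-g_k\mu'_y$ in distributions for all $k\le d$. Hence $\mu'_y$ is proportional to $e^{-\|x\|^2/2-\Phi(x+y)}\gamma_d(dx)$.

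It follows that $\nu=e^\Phi\mu$ is the product of $\gamma_d$ and a measure on $X_d^\perp$. For bounded continuous $\varphi\ge0$,
$$\int\varphi\,d\nu=\int\Big(\int\varphi(P_dz+Q_du)\,\gamma(dz)\Big)\nu(du).$$
As $d\to\infty$, the inner integral tends to $\int\varphi\,d\gamma$ for every $u$. Choose $\varphi$ with bounded support and $\int\varphi\,d\gamma>0$. The left side is finite, so Fatou's lemma gives $\nu(X)<\infty$. Dominated convergence, applied to all $\varphi$, now gives $\nu=\nu(X)\gamma$. Thus $\mu=\pi$. ∎

For $A\ge1$, let $\varpi_A(r)$ be the supremum of $W_1(\mu,\pi)$ over all $\mu$ such that $\int\mathcal E_*d\mu\le A$ and $\Delta_d(\mu)+1/d\le r$ for some $d\le\infty$. By Lemma 3.1,
$$\varpi_A(r)\to0\qquad\text{as }r\to0.\tag{3.1}$$

### 3.2. The iSVGD flow

**Assumption 3.2.** $\|D^2\Phi\|\le L$, and $Be_k=\beta_ke_k$ with $0<\beta_k\le1$.

The numbers $r_k=\beta_k/\lambda_k$ may be unbounded, as they are for $B=I$. We split the velocity into $a_\mu+f_\mu$, where
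$$a_\mu(z)_k=-r_k\int K(z,u)u_k\,\mu(du),\qquad f_\mu(z)=B\int K(z,u)\big(z-u-D\Phi(u)\big)\mu(du).$$
The first term is defined coordinatewise and need not belong to $X$.

An *$N$-solution* on a probability space $\Omega$ is a curve $U\in C([0,\infty);L^2(\Omega;X_N))$ whose laws $\mu_t$ satisfy
$$\frac{d}{dt}U_k=\beta_k\,w_k(\mu_t)(U)\quad\text{in }L^2(\Omega),\qquad k\le N.\tag{3.2}$$
For $\Omega=\{1,\dots,m\}$ with the uniform measure, this is the $m$-particle system. In general, the chain rule shows that $\mu_t$ solves the measure-valued continuity equation against smooth cylindrical test functions with bounded derivatives. Uniqueness below refers to (3.2).

Write $\|\cdot\|_2$ for the norm of $L^2(\Omega;X)$. Suppose $U$ and $Y$ have laws $\mu$ and $\nu$. The maps $K$, $D\Phi$, and $z\mapsto ze^{-\|z\|^2/2}$ are Lipschitz, so
$$\|f_\mu(z)\|\le c(1+\|U\|_2),\qquad \|f_\mu(z)-f_\nu(z')\|\le c(1+\|Y\|_2)\big(\|z-z'\|+\|U-Y\|_2\big).\tag{3.3}$$
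Each coordinate of $a_\mu$ satisfies the same bounds with a constant depending on $k$. For finite $N$, equation (3.2) is therefore a locally Lipschitz ODE of linear growth in $L^2$. It has a unique global solution, whose laws depend only on the initial law.

The following lemma is a coupling estimate in the manner of Dobrushin [5]. The unbounded term is controlled by its sign and by the entropy of one of the two solutions.

**Lemma 3.3.** *Suppose Assumption 3.2 holds, and let $U^0$ have a law $\rho$ with $\mathrm{KL}(\rho\|\pi)<\infty$. For finite $d$, let $Y^d$ be the $d$-solution starting from $P_dU^0$. There is a sequence $\eta_d\to0$ such that every $N$-solution $U$ on the same space, with $d\le N\le\infty$, satisfies*
$$\|U(t)-Y^d(t)\|_2\le e^{c(1+t)}\big(\|U(0)-P_dU^0\|_2+\eta_d\big).\tag{3.4}$$

*Proof.* Write $Y=Y^d$, with laws $\nu_t$.

*Step 1: bounds on $Y$.* The field $v^d_{\nu_t}$ is smooth in space with bounded derivative, so it generates a flow of diffeomorphisms of $X_d$. Along trajectories, $\log(d\nu_t/d\pi_d)$ has derivative $-\mathcal Sv^d_{\nu_t}$. By (2.4),
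$$\mathrm{KL}(\nu_t\|\pi_d)+\int_0^tS_d(\nu_s)^2ds=\mathrm{KL}(\nu_0\|\pi_d)\le\mathrm{KL}(\rho\|\gamma)+\mathbb E\Phi(P_dU^0)+\log Z_d.\tag{3.5}$$
Since $\Phi\ge0$, we have $\mathrm{KL}(\rho\|\gamma)<\infty$, and hence $\rho$ has a second moment. As $\Phi$ grows at most quadratically, the right side of (3.5) tends to $\mathrm{KL}(\rho\|\pi)$. Consequently,
$$\mathrm{KL}(\nu_t\|\gamma_d)\le\mathrm{KL}(\nu_t\|\pi_d)-\log Z_d\le c.$$
The entropy inequality $\int g\,d\nu\le\mathrm{KL}(\nu\|\gamma_d)+\log\int e^gd\gamma_d$ now yields
$$\mathbb E\|Y\|_*^2\le c,\qquad \mathbb E\langle h,C^{-1/2}Y\rangle^2\le c\|h\|^2\quad(h\in X_d).\tag{3.6}$$
For every $J\ge1$, it follows that
$$\eta_d:=\sup_t\mathbb E\|Q_dD\Phi(Y(t))\|\le\sup_{\|u\|_*\le J}\|Q_dD\Phi(u)\|+c/J.$$
Since $D\Phi$ maps compact sets to compact sets, $\eta_d\to0$.

*Step 2: comparison.* Put $\delta=U-Y$, and let $\mu$ and $\nu$ be the laws of $U$ and $Y$ at the current time. Since $a_\nu=P_da_\nu$, the first $N$ coordinates of $\dot\delta$ are those of
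$$\big[a_\mu(U)-a_\nu(U)\big]+\big[v^d_\nu(U)-v^d_\nu(Y)\big]+\big[f_\mu(U)-P_df_\nu(U)\big].$$
By (2.3), the second bracket has $L^2$ norm at most $S_d(\nu)\|\delta\|_2$. The third has norm at most $c\|\delta\|_2+\eta_d$, by (3.3) and the bound $\|Q_df_\nu(Y)\|\le\eta_d$.

For the first bracket, introduce
$$p_k=\mathbb E[\kappa(U)\delta_k],\qquad q_k=\mathbb E[(\kappa(U)-\kappa(Y))Y_k].$$
Its $k$th coordinate is $-r_k\langle\kappa(U),p_k+q_k\rangle$. Pairing with $\delta_k$ gives
$$-r_k\langle p_k,p_k+q_k\rangle\le\frac{r_k}{4}\|q_k\|^2\le\frac{\|q_k\|^2}{4\lambda_k}.$$
By duality, the second bound in (3.6) says that the map $g\mapsto(\lambda_k^{-1/2}\mathbb E[gY_k])_k$ from $L^2(\Omega)$ to $\ell^2$ has norm at most $c$. Applying this to each coordinate of $\kappa(U)-\kappa(Y)$ in an orthonormal basis of $\mathcal H_K$, we obtain
$$\sum_k\frac{\|q_k\|^2}{\lambda_k}\le c\,\mathbb E\|\kappa(U)-\kappa(Y)\|^2\le c\|\delta\|_2^2.$$

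Sum the energy identities over finitely many coordinates, integrate in time, and let their number increase to $N$. This gives
$$\|\delta(t)\|_2^2\le\|\delta(0)\|_2^2+t\eta_d^2+c\int_0^t\big(1+S_d(\nu_s)\big)\|\delta(s)\|_2^2\,ds.$$
By (3.5), $\int_0^tS_d(\nu_s)ds\le c\sqrt t$. Grönwall's inequality proves (3.4). ∎

**Theorem 3.4.** *Suppose Assumption 3.2 holds and $\mathrm{KL}(\rho\|\pi)<\infty$.*

*(i) Every initial value with law $\rho$ has a unique $\infty$-solution. Its laws $\mu_t$ depend only on $\rho$ and satisfy*
$$\mathrm{KL}(\mu_t\|\pi)+\int_0^tS_\infty(\mu_s)^2ds\le\mathrm{KL}(\rho\|\pi).\tag{3.7}$$

*(ii) $W_1(\mu_t,\pi)\to0$ as $t\to\infty$.*

*(iii) There are numbers $\tilde\eta_N\to0$, with $\tilde\eta_\infty=0$, such that the laws $\mu_t'$ of any $N$-solution satisfy*
$$W_2(\mu'_t,\mu_t)\le e^{c(1+t)}\big(W_2(\mu_0',\rho)+\tilde\eta_N\big).$$

No entropy condition is imposed on $\mu'_0$, so (iii) applies to empirical measures. Taking $\rho=\pi$ in (3.7) recovers the invariance of the posterior.

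*Proof.* (i) Taking $U=Y^N$ in (3.4) shows that $(Y^d)$ is Cauchy in $C([0,T];L^2)$ for every $T$. Each coordinate equation passes to the limit, so the limit is an $\infty$-solution. By (3.4), any solution with the same initial value equals this limit. Moreover, $\pi_d\to\pi$ weakly, and each $w_k$ is continuous for $W_2$. Lower semicontinuity of relative entropy and Fatou's lemma turn (3.5) into (3.7).

(ii) By (3.6), $\int\|u\|_*^2d\mu_t\le c$. By (2.3) and (3.2),
$$W_2(\mu_t,\mu_{t'})\le\int_t^{t'}S_\infty(\mu_s)ds.$$
Let $t_j\to\infty$. By (3.7), there are $s_j\in[t_j,t_j+1]$ with $S_\infty(\mu_{s_j})\to0$, and also $W_2(\mu_{t_j},\mu_{s_j})\to0$. Since $\beta_k\|w_k\|^2\le S_\infty^2$, Lemma 3.1 applies to $(\mu_{s_j})$.

(iii) Enlarge the probability space of the given solution so that it carries a variable $U^0$ of law $\rho$, optimally coupled to its initial value. For finite $N$, compare both solutions with $Y^N$ using (3.4). This proves the claim with $\tilde\eta_N=2\|Q_NU^0\|_2+2\eta_N$. For $N=\infty$, let $d\to\infty$ in (3.4). ∎

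Empirical measures have infinite relative entropy, so the particle system requires its own existence proof.

**Proposition 3.5.** *Under Assumption 3.2, the particle system with $N=\infty$ has a unique global solution for any $m$ distinct initial points in $X$.*

*Proof.* Give $\mathbb R^m$ the inner product $m^{-1}\sum_i$, with norm $|\cdot|$. For $x=(u_1,\dots,u_m)\in X^m$, let $x^k\in\mathbb R^m$ collect the $k$th coordinates, so that $\|x\|_2^2=\sum_k|x^k|^2$. Put
$$G(x)=\big(K(u_i,u_j)/m\big)_{ij},\qquad \mathcal D(x)=\sum_kr_k|x^k|^2.$$
The system reads $\dot x^k=-r_kG(x)x^k+f^k(x)$, where $0\le G\le I$. The Gaussian kernel is strictly positive definite, so $G\ge gI$ for some $g>0$ on a small closed ball $\mathbb B$ around $x(0)$.

Given $\bar x\in C([0,T];\mathbb B)$, solve the linear equations
$$\dot x^k=-r_kG(\bar x)x^k+f^k(\bar x)$$
with the prescribed initial value. Their propagators are contractions. Hence $x$ is continuous in $X^m$, and
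$$\sup_{t\le T}\|x(t)-x(0)\|_2\le\Big(\sum_k\min\{2,r_kT\}^2|x^k(0)|^2\Big)^{1/2}+O(T).$$
The right side tends to zero with $T$, uniformly in $\bar x$. So does $\int_0^T\mathcal D(x)dt$, because of the energy inequality
$$2g\int_0^T\mathcal D(x)dt\le\|x(0)\|_2^2-\|x(T)\|_2^2+O(T).$$
For two inputs $\bar x,\bar y$ with outputs $x,y$, Young's inequality gives
$$\frac12\frac d{dt}|x^k-y^k|^2\le\frac{r_k}{4g}\|G(\bar x)-G(\bar y)\|^2|y^k|^2+|x^k-y^k|\,|f^k(\bar x)-f^k(\bar y)|.$$
Both $G$ and $f$ are Lipschitz on $\mathbb B$. Summing over $k$ shows that $\bar x\mapsto x$ is a contraction for small $T$. This proves local existence and uniqueness.

Suppose that the maximal interval $[0,T^*)$ of a solution with distinct particles is bounded. Since $G\ge0$ and $f$ has linear growth, $x$ is bounded on this interval. Choose $t_0<T^*$ with $\mathcal D(x(t_0))<\infty$. We have
$$f^k=\beta_k(\Lambda x^k-Gz^k),$$
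where $\Lambda=\operatorname{diag}(G\mathbf 1)-G$ has norm at most $2$, and $z^k=(\partial_k\Phi(u_i))_i$. Young's inequality gives
$$\frac d{dt}\big(r_k|x^k|^2\big)+r_k^2\langle Gx^k,x^k\rangle\le4r_k|x^k|^2+|z^k|^2.$$
Thus $\sum_kr_k^2\langle Gx^k,x^k\rangle=\|a_{\mu_t}\|_{\mathcal F}^2$ is integrable on $(t_0,T^*)$. By (2.3) and (3.3), all particles follow a common field whose supremum norm and Lipschitz constant are integrable in time. They therefore have distinct limits at $T^*$. The solution can be continued, which is a contradiction. ∎

**Corollary 3.6.** *Under the assumptions of Theorem 3.4, let $\tilde u_1,\tilde u_2,\dots$ be independent with law $\rho$. Let $\mu_t^{m,N}$ be the empirical measure of the particle system starting from $(P_N\tilde u_i)_{i\le m}$. Almost surely,*
$$\lim_{t\to\infty}\ \limsup_{m,N\to\infty}W_1(\mu_t^{m,N},\pi)=0.$$
*No relation between $m$ and $N$ is required, and $N=\infty$ is allowed.*

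*Proof.* The points $\tilde u_i$ are almost surely distinct. By the strong law of large numbers, their empirical measures converge to $\rho$ in $W_2$. Hence $W_2(\mu_0^{m,N},\rho)\to0$ as $m,N\to\infty$. Apply Theorem 3.4(iii) and then (ii). ∎

### 3.3. iSVGD with preconditioning operators

We now consider the algorithm
$$u_i^{\ell+1}=u_i^\ell+\epsilon\,v^N_{\mu^\ell}(u_i^\ell),\qquad \mu^\ell=\frac1m\sum_{i=1}^m\delta_{u_i^\ell}.\tag{3.8}$$
Assumption 3.2 is no longer imposed. In particular, $D^2\Phi$ may be unbounded, and $B$ need not commute with $C$.

**Assumption 3.7.** $B\ge c_0C^2$ for some $c_0>0$, and $B=RC$ with $\|R\|\le1$. The initial particles are $u_i^0=P_N\tilde u_i$, where the $\tilde u_i$ are independent with law $\rho=q\gamma$ and $q\in L^2(\gamma)$.

Any bounded $R$ can be normalized by rescaling $\epsilon$. Writing $\|\cdot\|_1$ for the trace norm, put
$$R_N=P_NRP_N=B_NC^{-1},\qquad \theta_N=\max\{1,\|R_N\|_1\},\qquad \tau_d^2=\sum_{k>d}\lambda_k+\|Q_dRP_d\|^2.$$
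Then $\theta_N\le\min\{N,\theta_\infty\}$.

For $x=(u_i)\in X_N^m$, write $\mu_x$ for its empirical measure and $\Psi(x)=x+\epsilon F(x)$ for the update. Let
$$\Gamma_A=\Big\{x:\int\mathcal E_*\,d\mu_x\le A\Big\}.$$
For finite $N$, the Jacobian of $\Psi$ relative to $\pi_N^{\otimes m}$ is
$$J(x)=|\det D\Psi(x)|\exp\Big(\sum_iV(u_i)-\sum_iV(\Psi(x)_i)\Big).$$
Its first-order term in $\epsilon$ is the quantity computed in [3]. The point of the next lemma is that the remainder can be absorbed with a step size independent of $m$ and $N$.

**Lemma 3.8.** *Under Assumption 3.7 there is a constant $c_1$ with the following property. If $N<\infty$, $A\ge1$, and $c_1\epsilon A\le1$, then $\Psi$ is injective on $\Gamma_A$, and*
$$\log J(x)\ge\tfrac12\epsilon m\,S_N(\mu_x)^2-\theta_N\qquad(x\in\Gamma_A).$$

*Proof.* Write $b=b^N$, $v=v^N_{\mu_x}$, $S=S_N(\mu_x)$, $\theta=\theta_N$, and $\mathcal E_i=\mathcal E(u_i)$. We have $\|B\|_1\le\operatorname{tr}C$ and $\|R_N\|_{\rm HS}^2\le\theta$. Direct differentiation gives
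$$D_2b(u,u')h=\langle u-u',h\rangle\,b(u,u')-K(u,u')\big(B_N+B_ND^2\Phi(u')+R_N\big)h.$$
Together with the analogous formula for $D_1b$, this yields
$$\|b(u,u')\|+\|D_1b(u,u')\|+\|D_2b(u,u')\|\le c\,\mathcal E(u'),\tag{3.9}$$
$$\|D_2b(u,u')\|_{\rm HS}\le c\sqrt\theta\,\mathcal E(u'),\qquad |\operatorname{tr}D_2b(u,u)|\le c\,\theta\,\mathcal E(u).\tag{3.10}$$
We take $c_1$ sufficiently large in what follows.

*Injectivity.* Give $X_N^m$ the norm $\max_i\|u_i\|$. By (3.9), $F(x)$ and $DF(x)$ have norm at most $c\int\mathcal E\,d\mu_x$. Suppose that $x,x'\in\Gamma_A$ have the same image. Their distance is then at most $c\epsilon A\le1$. By (2.1), $\epsilon\|DF\|\le1/2$ on the segment between them. Hence $x=x'$.

*The determinant.* Write $DF=F_1+F_2$, where $F_1$ is block diagonal with blocks $Dv(u_i)$, and $F_2$ has blocks $m^{-1}D_2b(u_i,u_j)$. The eigenvalues $z$ of $DF$ satisfy $\epsilon|z|\le1/2$. Therefore
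$$\log|\det D\Psi|\ge\epsilon\operatorname{tr}DF-\epsilon^2\sum|z|^2.$$
Let $T$ be block diagonal with blocks $\mathcal E_i^{1/2}I$. It commutes with $F_1$. Schur's inequality for $T\,DF\,T^{-1}$, together with (2.3) and (3.10), gives
$$\sum|z|^2\le2\|F_1\|_{\rm HS}^2+2\|TF_2T^{-1}\|_{\rm HS}^2\le cmS^2+\frac{c\theta}{m^2}\sum_{i,j}\frac{\mathcal E_i}{\mathcal E_j}\mathcal E_j^2\le cmS^2+c\theta A^2.$$
Also, $\operatorname{tr}F_2\ge-c\theta A$.

*The potential.* The symmetric matrix $B_N^{1/2}C^{-1}B_N^{1/2}$ has the same eigenvalues as $R_N$. By (2.3), it follows that
$$\langle v(u),C^{-1}v(u)\rangle\le S^2,\qquad \|v(u)\|^2\le\lambda_1S^2.$$
Since $\epsilon\|v(u_i)\|\le1$, Taylor's formula and (2.1) give
$$\sum_i\big[V(u_i+\epsilon v(u_i))-V(u_i)\big]\le\epsilon\sum_i\langle DV(u_i),v(u_i)\rangle+c\epsilon^2mAS^2.$$
By (2.4), $\operatorname{tr}F_1-\sum_i\langle DV(u_i),v(u_i)\rangle=mS^2$. Combining the estimates,
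$$\log J\ge\epsilon mS^2(1-c\epsilon A)-c\theta\big(\epsilon A+(\epsilon A)^2\big),$$
which proves the lemma. ∎

**Theorem 3.9.** *Suppose Assumptions 2.1 and 3.7 hold. There are constants $\epsilon_0,M>0$ and a nondecreasing function $\varpi$ with $\varpi(0+)=0$, all independent of $m,N,n,\epsilon$, with the following property. Let $m\ge2$, $1\le N\le\infty$, $0<\epsilon\le\epsilon_0$, and $n\ge1$. Assume one of the following:*

*(a) $n\le m/\theta_N$;*

*(b) $\tau_d\le c\,d^{-p}$ for some $p>0$ and all $d$, while $n\le\sqrt m$ and $n\epsilon\le M^{-1}\log m$.*

*Then, with probability at least $1-M/m$,*
$$\frac1n\sum_{\ell<n}\Delta_N(\mu^\ell)^2\le\frac{M}{n\epsilon},\tag{3.11}$$
*and*
$$W_1(\mu^\ell,\pi)\le\varpi\big(\Delta_N(\mu^\ell)+N^{-1}+m^{-1}\big)\qquad(\ell<n).\tag{3.12}$$

*Proof.* *Step 1: case (a) with finite $N$.* Let $A\ge1$, to be chosen below, and suppose $c_1\epsilon A\le1$. Write $x^\ell=\Psi^\ell(x^0)$. Let $\Omega_\ell$ be the set of $x^0$ such that $x^0,\dots,x^{\ell-1}\in\Gamma_A$, with $\Omega_0=X_N^m$. Put
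$$T_\ell=\alpha_0\int\mathcal E_*\,d\mu^\ell+\frac\epsilon2\sum_{j<\ell}S_N(\mu^j)^2.$$
Injectivity and the change of variables formula give
$$\int_{\Gamma_A}(g\circ\Psi)\,J\,d\pi_N^{\otimes m}\le\int g\,d\pi_N^{\otimes m}\qquad(g\ge0).$$
Apply this $\ell$ times and use Lemma 3.8. For $\ell\le n$, we obtain
$$\int_{\Omega_\ell}e^{mT_\ell}\,d\pi_N^{\otimes m}\le e^{\ell\theta_N}\Big(\int e^{\alpha_0\mathcal E_*}d\pi_N\Big)^m\le e^{cm}.\tag{3.13}$$
The last inequality uses $\ell\theta_N\le m$, $\alpha_0\le1$, and the lower bound on $Z_N$. Its constant does not depend on $A$.

Let $q_N$ be the density of $(P_N)_\#\rho$ relative to $\gamma_N$. It is a conditional expectation of $q$, so $\|q_N\|_{L^2}\le\|q\|_{L^2}$. The density of $(P_N)_\#\rho$ relative to $\pi_N$ is at most $e^h$, where $h=\log^+q_N+\Phi$. Since $(\log^+t)^2\le t$, the Cauchy–Schwarz inequality shows that $h(u_i^0)$ has a second moment bounded uniformly in $N$. By Chebyshev's inequality, the event
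$$\mathcal I=\Big\{\sum_ih(u_i^0)\le cm\Big\}$$
has probability at least $1-c/m$. On this event, the density of $x^0$ relative to $\pi_N^{\otimes m}$ is at most $e^{cm}$. Thus (3.13) gives a constant $c_2$, independent of $A$, such that
$$\mathbb P\big(\mathcal I\cap\Omega_\ell\cap\{T_\ell>\alpha_0A\}\big)\le e^{m(c_2-\alpha_0A)}.$$

Choose $A=(c_2+1)/\alpha_0$ and $\epsilon_0=1/(c_1A)$. Take a union bound over $0\le\ell\le n\le m$. Since $T_\ell\le\alpha_0A$ implies $x^\ell\in\Gamma_A$, induction shows that, with probability at least $1-c/m$, all the inequalities $T_\ell\le\alpha_0A$ hold. Finally, $B\ge c_0C^2$ implies $S_N^2\ge c_0\Delta_N^2$. On this event we therefore have
$$\max_{\ell\le n}\int\mathcal E_*\,d\mu^\ell\le A,\qquad \epsilon\sum_{\ell<n}\Delta_N(\mu^\ell)^2\le 2A/c_0.\tag{3.14}$$
This proves (3.11). It also proves (3.12) with the function $\varpi_A$ of (3.1).

*Step 2: case (a) with $N=\infty$.* The operators $B_N$ and $R_N$ are uniformly bounded and converge strongly to $B$ and $R$. For fixed $m$ and $n$, the finite-dimensional iterates therefore converge in $X^m$ to the infinite-dimensional ones. Since $\theta_N\le\theta_\infty$, Step 1 applies to every finite $N$. With probability at least $1-c/m$, the bounds (3.14) hold for infinitely many $N$. They pass to the limit because $\mathcal E_*$ is lower semicontinuous and each $w_k(\mu_x)$ is continuous in $x$.

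*Step 3: case (b).* We may assume $p\le1$ and that $m$ is large, since bounded values of $m$ are covered by enlarging $M$. Put $d=\lfloor\sqrt m\rfloor$. If $N\le d$, case (a) applies. Otherwise, let $y_i^\ell$ be the $d$-dimensional iterates obtained from the same $\tilde u_i$, with empirical measures $\nu^\ell$. They satisfy (3.14) with probability at least $1-c/m$, because $n\le m/d$.

Put $\delta_\ell=\max_i\|u_i^\ell-y_i^\ell\|$. The Gaussian estimate
$$\int\exp\big(\|Q_du\|^2/(4\tau_d^2)\big)d\gamma\le2,$$
the Cauchy–Schwarz inequality, and a union bound show that
$$\delta_0\le4\tau_d\sqrt{\log m}$$
with probability at least $1-c/m$.

Next, $\|BQ_d\|=\|Q_dB\|\le\lambda_{d+1}$, so $\|B_N-B_d\|\le2\lambda_{d+1}$. Also, $\|(R_N-R_d)P_d\|\le\tau_d$. It follows that
$$\|b^N(y,y')-b^d(y,y')\|\le c\,\tau_d\,\mathcal E(y')\qquad(y,y'\in X_d).$$
The bound (3.9) holds for $N=\infty$ as well, since it uses only $\|R\|\le1$. Together with (2.1), these estimates show that, as long as $\delta_\ell\le1$,
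$$\delta_{\ell+1}+\tau_d\le(1+c_3\epsilon)(\delta_\ell+\tau_d).$$
Take $M\ge8c_3/p$. Induction then gives, for $\ell\le n$,
$$\delta_\ell+\tau_d\le c\,m^{p/8}m^{-p/2}\sqrt{\log m}\le c\,m^{-p/4}\le1.$$

The Lipschitz bound on $\xi_d$ gives $|\Delta_d(\mu^\ell)-\Delta_d(\nu^\ell)|\le c\delta_\ell$. Moreover, $\|Q_du_i^\ell\|\le\delta_\ell$, so the formula for $\xi_N$ gives
$$\Big\|\int(\xi_N-\xi_d)\,d\mu^\ell\Big\|_{\mathcal F}\le\Big(\sum_{k>d}\lambda_k^2\Big)^{1/2}+\delta_\ell+c\lambda_{d+1}.$$
Consequently,
$$|\Delta_N(\mu^\ell)-\Delta_d(\nu^\ell)|\le c\,m^{-p/4}.$$
Since $n\epsilon\,m^{-p/2}\le c$, inequality (3.11) follows from (3.14) for $\nu^\ell$. Finally,
$$W_1(\mu^\ell,\pi)\le\delta_\ell+\varpi_A\big(\Delta_d(\nu^\ell)+1/d\big).$$
This proves (3.12) with $\varpi(r)=cr^{p/4}+\varpi_A(r+cr^{p/4})$. ∎

**Remark 3.10.** Take $\epsilon=\epsilon_0$ and $m$ large. The following bounds hold with the probability stated in the theorem.

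If $R$ is trace class, as it is for $B=C^2/\lambda_1$, then $n=\lfloor m/\theta_\infty\rfloor$ gives
$$\min_{\ell<n}\Delta_N(\mu^\ell)\le c\,m^{-1/2}\qquad\text{for every }N\le\infty.$$
The minimizing iterate can be identified, because $\Delta_N$ is an explicit function of the particles.

For $B=C$ we have $R=I$. For $B=(C^{-1}+H)^{-1}$ with bounded $H\ge0$, we have
$$R=I-BH,\qquad B\ge\frac{C}{1+\lambda_1\|H\|},\qquad \|Q_dRP_d\|\le c\lambda_{d+1}.$$
If $\lambda_k\le ck^{-a}$ with $a>1$, both choices satisfy the decay condition in (b) after normalization. Choosing the better of (a) and (b) gives
$$\min_{\ell<n}\Delta_N(\mu^\ell)^2\le c\min\Big\{\frac Nm,\frac1{\log m}\Big\}.$$

### 3.4. Sharpness

The first result applies to every $m$-point approximation, including those with unequal weights.

**Proposition 3.11.** *If a probability measure $\mu$ is supported on $m$ points, then*
$$\Delta_\infty(\mu)^2\ge\exp\Big(-\int\|u\|^2d\mu\Big)\sum_{k>2m}\lambda_k^2.$$
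*Consequently, for any positive sequence $\delta_m\to0$, there is a trace class covariance for which no sequence of $m$-point measures with bounded second moments has $\Delta_\infty^2=O(\delta_m/m)$.*

*Proof.* Let $u_1,\dots,u_m$ be the support points. Let $Y$ be the span of the vectors $u_j+CD\Phi(u_j)$ and $Cu_j$, so that $\dim Y\le2m$. For a unit vector $h\perp Y$, the component of $\int\xi_\infty\,d\mu$ along $h$ is $\int D\kappa(u)Ch\,\mu(du)$. By (2.2), its squared norm equals
$$\|Ch\|^2\iint K\,d\mu\,d\mu.$$
Sum over an orthonormal basis of $Y^\perp$. Ky Fan's inequality gives $\sum_h\|Ch\|^2\ge\sum_{k>2m}\lambda_k^2$. Jensen's inequality gives $\iint K\,d\mu\,d\mu\ge\exp(-\int\|u\|^2d\mu)$.

For the last assertion, choose $m_j\uparrow\infty$ with $\sum_j\delta_{m_j}^{1/4}<\infty$, and put
$$\lambda_k=\sum_j\delta_{m_j}^{1/4}\,m_j^{-1}\,\mathbf 1_{\{k\le3m_j\}}.$$
Then $\sum\lambda_k<\infty$, whereas $\sum_{k>2m_j}\lambda_k^2\ge\delta_{m_j}^{1/2}/m_j$. ∎

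Our standing condition $\operatorname{tr}C<\infty$ means $\operatorname{tr}\mathcal C_0^s<\infty$ in the notation of [8]. Without it, (3.8) still makes sense for finite $N$, but mesh independence can fail. The mechanism is related to the variance collapse studied in [1].

**Proposition 3.12.** *Suppose $0<\lambda_k\le1$ and $\sum\lambda_k=\infty$. Let $\Phi(u)=u_1^2/(2\lambda_1)$ and $B=C$, and draw the initial particles independently from the prior. For every $m$, $\ell$, and $0<\epsilon\le1/4$,*
$$\liminf_{N\to\infty}\ \mathbb E\sum_{k=1}^2\lambda_k^{-1/2}\Big|\int|u_k|\,d(\mu^\ell-\pi_N)\Big|\ge\frac1{30}.$$

*Proof.* Put $t_N=\sum_{k\le N}\lambda_k$. By Chebyshev's inequality, $\|u_i^0\|^2/t_N\to1$ and $\|u_i^0-u_j^0\|^2/t_N\to2$ in probability for $i\ne j$. Let
$$a=(1-\epsilon/m)^\ell,\qquad a'=(1-2\epsilon/m)^\ell.$$
Induction on $\ell$ shows that
$$\|u_i^\ell-a'P_1u_i^0-aQ_1u_i^0\|\to0$$
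in probability. Indeed, the self-interaction gives exactly this linear update. The distances between particles remain comparable to $\sqrt{t_N}$, so every other interaction is exponentially small in $t_N$.

Under $\pi_N$, the first two coordinates are centered Gaussians with variances $\lambda_1/2$ and $\lambda_2$. By Fatou's lemma and Jensen's inequality, the lower limit is at least
$$\sqrt{2/\pi}\,\big(|a'-2^{-1/2}|+|a-1|\big).$$
Since $\epsilon/m\le1/4$, we have $a'\ge a^3$. Considering $a\ge0.95$ and $a<0.95$ separately shows that the bracket is at least $0.05$. ∎

## 4. Applications

Consider the Darcy problem of [8] on $O=(0,1)^2$:
$$-\nabla\cdot(e^u\nabla w)=f\quad\text{in }O,\qquad w=0\quad\text{on }\partial O.$$
The observations and the potential are
$$\mathcal G_j(u)=\int_Og_jw\,dx,\qquad \Phi(u)=\frac1{2\sigma^2}\sum_{j=1}^{N_d}\big(\mathcal G_j(u)-d_j\big)^2.$$

**Proposition 4.1.** *Suppose $X$ embeds continuously into $L^\infty(O)$, and $f$ and all $g_j$ lie between two positive constants. Then Assumption 2.1 holds.*

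*Proof.* Let $A_u=-\nabla\cdot(e^u\nabla)$, $\|w\|_u^2=\int e^u|\nabla w|^2$, $p_j=A_u^{-1}g_j$, and $T(u)=\int_OA_u^{-1}1$. By the maximum principle, each of $\mathcal G_j(u)$, $\|w\|_u^2$, and $\|p_j\|_u^2$ is comparable to $T(u)$, uniformly in $u$.

The solution map is smooth on $L^\infty$. Testing its linearization gives $\|Dw[h]\|_u\le\|h\|_\infty\|w\|_u$, and likewise for $p_j$. Since
$$D\mathcal G_j[h]=-\int he^u\nabla w\cdot\nabla p_j,$$
we obtain
$$|D\mathcal G_j[h]|\le\|h\|_\infty\|w\|_u\|p_j\|_u,\qquad |D^2\mathcal G_j[h,h']|\le3\|h\|_\infty\|h'\|_\infty\|w\|_u\|p_j\|_u.$$
Hence
$$\|D\Phi\|+\|D^2\Phi\|\le c(1+T^2)\le c(1+\mathcal G_1^2)\le c(1+\Phi).\qquad∎$$

The Gaussian observation weights of [8] satisfy the hypothesis on $g_j$. Take $\mathcal C_0=(I-\Delta)^{-\alpha}$ with Neumann boundary conditions, and $X=\mathcal H^{1-s}$. Then $\lambda_k\asymp k^{-\alpha s}$, and $X\subset L^\infty$ when $\alpha(1-s)>1$. For a source bounded between positive constants, Theorem 3.9 and Remark 3.10 therefore apply whenever
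$$1/\alpha<s<1-1/\alpha.$$
If $e^u$ is replaced by a positive function of $u$ that is bounded away from zero and has bounded derivatives of orders zero through three, then $D^2\Phi$ is bounded. In that case Subsection 3.2 applies as well.

The experiments in [8] use $\alpha=2$, where this interval collapses at $s=1/2$. That endpoint is not covered here. Proposition 3.12 shows that, with a fixed bandwidth and prior initialization, the range $s\le1/2$ cannot give mesh independence for general potentials.

## 5. Conclusion

For potentials with bounded Hessian, the iSVGD flow is well posed and converges to the posterior, even without preconditioning. The number of particles needed for a given Wasserstein accuracy does not depend on the mesh. With trace class preconditioning, the discrete algorithm attains the optimal KSD rate $m^{-1/2}$ with a constant step size, under a growth condition that includes lognormal Darcy flow.

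The main remaining question is whether $B=C$ admits a polynomial rate uniformly in $N$. The loss $\theta_N$ in Lemma 3.8 equals $N$ in that case, so a different argument is needed when $N\gg m$. We have also not made the modulus $\varpi$ explicit or treated the particle-dependent mixture preconditioners of [8].
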